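# Outlier eigenvalues and hidden instabilities in persistent Lotka–Volterra communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survivors of a random Lotka–Volterra system are selected by their own interactions, so standard ensembles do not describe their interaction matrix. Baron, Jewell, Ryder and Galla argued diagrammatically that its spectrum consists of an ellipse and one outlier, and that this spectrum decides stability. We determine the entire limiting spectrum rigorously, for Gaussian species pools with any bounded distribution of carrying capacities. There are at most three outliers. With equal carrying capacities at most one occurs, and we give the thresholds at which it appears. With unequal carrying capacities all three can occur, and an outlier can destabilise the community while abundances are finite and the bulk is stable. We also locate the unstable eigenvalues of the Jacobian. A community can be unstable even though the interaction matrix of its survivors is stable.

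---

Since the work of May [1], the stability of large ecosystems has been studied through the eigenvalues of random matrices. For independent pairs of interactions, the eigenvalues fill an ellipse [2], and a non-zero mean may add an outlier [3]. A community that has passed through extinctions is a different object. Its abundances are described by mean-field theory [4], and its interactions are correlated with those abundances [5].

Baron, Jewell, Ryder and Galla [6] studied the interaction matrix of the survivors, called the reduced interaction matrix. By resumming a formal series for its averaged resolvent, they obtained a cubic equation for an outlier and found that Gaussian formulae misplace it. They described the spectrum as a bulk with a single outlier, and matched these to the two known transitions: linear instability and diverging abundances. They also argued, following Stone [7], that the reduced matrix is stable exactly when the fixed point is.

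Subsequent Kac–Rice calculations identify the matrix at a fixed point as a finite-rank deformation of an elliptic one, but leave isolated eigenvalues aside [8]. Jacobian outliers have been calculated, non-rigorously, for imposed group structure [9] and for logistic maps with uncorrelated couplings [10]. The rigorous results of Ref. [11] concern abundances, in part of the stable phase.

In this letter, we prove that the admissible roots of the cubic of Ref. [6] are precisely the outliers, and we obtain the corresponding result for the Jacobian. For equal carrying capacities, we establish the picture of at most one outlier throughout the stable phase. For unequal carrying capacities, we show that there can be more outliers and a third kind of instability, and that the reduced matrix can give the wrong verdict on stability. All proofs are in the Supplemental Material (SM).

We consider the equations

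$$\dot x_i=r_ix_i\Big(k_i-x_i+\sum_jA_{ij}x_j\Big),\qquad i=1,\dots,N. \tag{1}$$

The carrying capacities $k_i$ and rates $r_i$ lie in a fixed compact subset of $\mathbb R\times(0,\infty)$, and their empirical law converges to that of a pair $(k,r)$. Ref. [6] has $r_i=1$. The interactions are $A=\mu\mathbf 1\mathbf 1^T/N+Z$, with $Z$ centred Gaussian and

$$\mathbb E Z_{ij}Z_{lm}=\frac{\sigma^2}{N}(\delta_{il}\delta_{jm}+\Gamma\delta_{im}\delta_{jl}),\qquad \sigma>0,\quad |\Gamma|<1. \tag{2}$$

By a fixed point we mean one that no extinct species can invade. Equivalently, $x=h_+$, where $h=k+Ah_+$ and $h_\pm=\max(\pm h,0)$. If $S$ is the set of survivors, the reduced interaction matrix and the Jacobian are

$$A'=A_S-I,\qquad J=\operatorname{diag}(r_ix_i)_{i\in S}\,A'.$$

Extinct species contribute only the negative eigenvalues $r_ih_i$ to the full Jacobian.

Let $z$ be a standard Gaussian independent of $(k,r)$, and write $\langle\cdot\rangle$ for the average over all three. Put

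$$\eta=k+\mu M+\sigma Qz,\quad \theta=\mathbf 1_{\eta>0},\quad \phi=\langle\theta\rangle,\quad x=\eta_+/u,\quad y=x/Q.$$

The mean-field equations [4] for $M,Q,u>0$ are

$$M=\langle x\rangle,\qquad Q^2=\langle x^2\rangle,\qquad u=1-\Gamma\sigma^2\phi/u. \tag{3}$$

We set $s=\sigma\sqrt\phi$ and $\rho=s/u$. To compare a vector $h$ with a solution of Eq. (3), we use the quadratic Wasserstein distance $d(h)$ between the empirical law of $(k_i,r_i,h_i)$ and the law of $(k,r,x-\eta_-)$.

One determinant governs both matrices. For a bounded function $f$ of $(k,r,z)$, define

$$\mathcal D[f]=\det(I-\mathsf C\,\mathsf G[f]),\quad
\mathsf C=\begin{pmatrix}\mu&0&0\\0&0&\Gamma\sigma\\0&\sigma&0\end{pmatrix},\quad
\mathsf G[f]=\left\langle f\begin{pmatrix}1&y&z\\y&y^2&yz\\z&yz&z^2-1\end{pmatrix}\right\rangle. \tag{4}$$

The polynomial $P(g)=\mathcal D[g\theta]$ is the cubic of Ref. [6]. For the Jacobian we need $\mathcal J(\lambda)=\mathcal D[f_\lambda]$ on $\operatorname{Re}\lambda\ge0$, where

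$$f_\lambda=\frac{\theta}{u_\lambda+\lambda/(rx)},\qquad u_\lambda=1-\Gamma\sigma^2\langle f_\lambda\rangle,\qquad \operatorname{Re}u_\lambda\ge\min(u,1). \tag{5}$$

We call a solution of Eq. (3) *regular* if $\rho<1$ and $P(1/u)\neq0$. The first condition is the usual mean-field stability bound. The second excludes an outlier exactly at zero.

**Theorem 1.** *For each regular solution there is $\delta>0$ such that a fixed point with $d(h)<\delta$ exists with probability tending to one. The following hold in probability as $N\to\infty$, uniformly over all such fixed points.*

*(i) $d(h)\to0$, and the eigenvalue distribution of $A'$ tends to the uniform law on the ellipse*

$$\frac{(1+\operatorname{Re}\lambda)^2}{(1+\Gamma)^2}+\frac{(\operatorname{Im}\lambda)^2}{(1-\Gamma)^2}\le s^2. \tag{6}$$

*(ii) For each root $g$ of $P$ with $|g|<1/s$, as many eigenvalues of $A'$ as the multiplicity of $g$ converge to*

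$$\lambda=-1+1/g+\Gamma s^2g. \tag{7}$$

*The largest distance from any other eigenvalue to the ellipse tends to zero.*

*(iii) Each zero of $\mathcal J$ with positive real part attracts as many eigenvalues of $J$ as its multiplicity. If $\mathcal J$ has no zero on the imaginary axis, then $J$ has no other eigenvalue with $\operatorname{Re}\lambda\ge0$.*

Part (iii) covers the closed half-plane, so it decides linear stability without requiring a spectral gap. At $\Gamma=0$, the equation $\mathcal J=0$ is the counterpart of the outlier equation of Ref. [10].

We next take $k_i=1$. Let $w_j=\langle(\Delta+z)_+^j\rangle$. The stable phase [4, 6] is $\sigma<\sqrt2/(1+\Gamma)$ and $\mu<\mu_c=u\Delta/w_1$, where $\Delta>0$ solves $\sigma^2=w_2/(w_2+\Gamma w_0)^2$. Here $\phi=w_0$ and $\rho^2=w_0/w_2$. With $\Phi$ the Gaussian distribution function, define

$$\psi=\Phi'(\Delta)/\Phi(\Delta),\qquad v=1-\psi(\Delta+\psi),\qquad q(\zeta)=(1-\rho\zeta)(1-\Gamma\rho\zeta),$$

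$$\mu_\pm=\pm\frac{\sigma}{\sqrt\phi}\,\frac{q(\pm1)+\Gamma\Delta\psi}{1-v+v\,q(\pm1)}. \tag{8}$$

**Theorem 2.** *For $k_i=1$, the solution is regular throughout the stable phase, and $\mu_-<0<\mu_+<\mu_c$. There is no outlier for $\mu_-\le\mu\le\mu_+$. Otherwise there is exactly one, and it is real. It lies to the left of the ellipse for $\mu<\mu_-$, and between the ellipse and zero for $\mu_+<\mu<\mu_c$.*

This simplicity depends on the carrying capacities being equal.

**Theorem 3.** *For each $\Gamma$ in the stated range, suitable choices of $\mu$, $\sigma$ and the law of $(k,r)$ give the following behaviour, with probability tending to one. In each case $s$ can be arbitrarily small, so that the bulk stays close to $-1$.*

*(a) For $\Gamma\ne0$, with $r_i=1$ and three positive values of $k$, the matrix $A'$ has three outliers. For $\Gamma<0$, two of them are non-real.*

*(b) For $\Gamma>0$, there is a continuous family of such models along which a real outlier crosses zero while $M$ stays bounded. The fixed point is linearly stable at one end of the family and unstable at the other.*

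*(c) All eigenvalues of $A'$ have negative real part, but the fixed point is linearly unstable. This occurs for $\Gamma<0$ with $r_i=1$ and three values of $k$, two of them negative. It also occurs for $\Gamma>0$ with four positive values of $k$ and two values of $r$.*

These effects are produced by selection. A species with low carrying capacity survives only if it receives an unusually large benefit from the abundant species. Reciprocity turns this benefit into mutualism between the two groups when $\Gamma>0$, and into predation when $\Gamma<0$. The groups also respond on different time scales, of which $A'$ keeps no record. The argument in Ref. [6] for the equivalence of $A'$ and $J$ tracks the sign of a determinant and presumes real leading eigenvalues, so it does not exclude case (c).

To conclude, the outliers of a persistent community and the unstable modes of its Jacobian follow from the single determinant in Eq. (4). In general it is $\mathcal J$, and not $P$, that decides stability.

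Our proofs require a Gaussian pool. They concern the fixed points described by mean-field theory, and do not address convergence of trajectories. When $2I-A-A^T$ is positive definite, the fixed point is known to be unique and globally attracting [12]. The examples in Theorem 3 have large $\sigma$ and small $\phi$, and we have not determined how little heterogeneity suffices.

---

# Supplemental Material

Sections S1 and S2 prepare the tools. Sections S3 and S4 find the spectrum under the condition that a prescribed vector is a fixed point. Section S5 removes this conditioning and completes the proof of Theorem 1. Sections S6 and S7 prove Theorems 2 and 3.

## S1. Mean-field equations and their linearisation

### A. Conventions

We call an event *overwhelming* if its probability is at least $1-e^{-cN}$ for large $N$. Here $c>0$ may depend on fixed tolerances, but is uniform in $h$ and in the spectral parameter. Constants $K$ may change from line to line. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, $n=|S|$ and $\Theta=\operatorname{diag}(\mathbf 1_{h_i>0})$.

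The matrix $Z$ is an $O(N^{-1/2})$-Lipschitz function of independent standard Gaussians, in Hilbert–Schmidt norm. The bound $\|Z\|\le K$ is overwhelming. We shall use

$$\Lambda_\tau(B)=\tfrac12\log\det(B^*B+\tau^2).$$

For the affine functions $B$ of $Z$ below, $\Lambda_\tau(B)$ is $O(1/\tau)$-Lipschitz in the Gaussians, so Gaussian concentration applies. By interlacing, a change of rank $j$ between matrices of norm at most $K$ alters it by $O(j\log(2+K/\tau))$.

Equation (3) and Gaussian integration by parts give

$$u(1+\Gamma\rho^2)=1,\qquad \langle yz\rangle=\sigma\phi/u. \tag{S1}$$

In the notation of Ref. [6], $\langle yz\rangle=\sigma\chi$, $\langle\theta z\rangle=\sigma Q\chi_T$ and $\langle\theta(z^2-1)\rangle=\sigma^2Q^2\chi_2$. Expanding Eq. (4) gives $P(g)=D[g](1-\mu\phi\mathcal F[g])$, with $D$ and $\mathcal F$ as defined there.

### B. Regular solutions are non-degenerate

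Regard $\phi$ as a function $\hat\phi(M,Q)$. Since $1-\Gamma\rho^2>0$, the last of Eqs. (3) defines a smooth function $\hat u(M,Q)$ near the solution. The other two equations say that $(M,Q)$ is fixed by

$$T(M,Q)=\big(\langle\eta_+\rangle,\langle\eta_+^2\rangle^{1/2}\big)/\hat u.$$

We claim that $I-DT$ is invertible there. Otherwise, take a non-zero null vector $(\delta M,\delta Q)$ and put $a=(\mu\,\delta M,-Q\,\delta\hat u,\sigma\,\delta Q)$. Then

$$\delta x=\theta(a_1+a_2y+a_3z)/u,\qquad \delta M=\langle\delta x\rangle,\qquad \delta Q=\langle y\,\delta x\rangle,$$

so $a\ne0$. Moreover,

$$(1-\Gamma\rho^2)\,\delta\hat u=-\frac{\Gamma\sigma^2}{u}\delta\hat\phi,\qquad
\delta\hat\phi=\frac{\langle\theta[a_1z+a_3(z^2-1)]\rangle}{\sigma Q}.$$

Because $\rho^2=\sigma\langle yz\rangle/u$, these relations read $a=\mathsf C\,\mathsf G[\theta/u]\,a$. This contradicts $P(1/u)\ne0$. The solution is therefore an isolated fixed point of $T$, of index $\pm1$.

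### C. The solution of Eq. (5)

Consider the map $U\mapsto1-\Gamma\sigma^2\langle\theta/(U+\lambda/(rx))\rangle$ for $\operatorname{Re}\lambda\ge0$.

For $\Gamma\ge0$, it preserves $\{\operatorname{Re}U\ge u\}$ and has Lipschitz constant at most $\Gamma\rho^2<1$ there. For $\Gamma<0$, it maps $\{\operatorname{Re}U>1/2\}$ holomorphically into a bounded subset of $\{\operatorname{Re}U\ge1\}$, and so contracts the hyperbolic metric, uniformly in $\lambda$.

In both cases $u_\lambda$ exists and is unique. It is holomorphic for $\operatorname{Re}\lambda>0$ and, by dominated convergence, continuous on the closed half-plane including infinity. The same holds for $\mathcal J$, with $\mathcal J(0)=P(1/u)$ and $\mathcal J(\infty)=1$.

We also need the bound

$$\rho_\lambda^2:=\sigma^2\langle|f_\lambda|^2\rangle\le\rho^2. \tag{S2}$$

With $U=\operatorname{Re}u_\lambda$, we have $\rho_\lambda\le s/U$, which settles $\Gamma\ge0$. For $\Gamma<0$, the inequality $\operatorname{Re}f_\lambda\ge U|f_\lambda|^2$ gives $U(1+\Gamma\rho_\lambda^2)\ge1$. Hence $\rho_\lambda\le s(1+\Gamma\rho_\lambda^2)$. By Eq. (S1), $\rho$ satisfies this relation with equality, and Eq. (S2) follows by monotonicity.

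## S2. The resolvent of a Gaussian matrix with diagonal weights

**Lemma 1.** *Fix $K$ and $\epsilon>0$. Let $F$ be a deterministic complex diagonal matrix, $w\in\mathbb C$ and $f=F(I-wF)^{-1}$. Suppose that*

$$\|F\|,\ \|f\|,\ |w|\le K,\qquad \sigma^2\operatorname{tr}|f|^2\le1-1/K,$$

*and that $|w-\Gamma\sigma^2\operatorname{tr}f|$ is sufficiently small in terms of $K$ and $\epsilon$. Then, overwhelmingly, $\|(I-FZ)^{-1}\|$ is bounded in terms of $K$, and $R=(I-FZ)^{-1}F$ satisfies*

$$R\approx f,\qquad RZ\approx wf,\qquad ZR\approx wf,\qquad ZRZ\approx w+w^2f. \tag{S3}$$

*Each relation holds to within $\epsilon$ between any given pair of deterministic unit vectors.*

*Proof.* We use Theorems 2.1 and 2.8 of Ref. [13]. Let $X=X_0+\sum_\alpha g_\alpha X_\alpha$ be a self-adjoint Gaussian matrix of size $O(N)$. Suppose that $\|\sum X_\alpha^2\|=O(1)$ and that the covariance matrix of its entries has norm $O(1/N)$. Let $X_{\rm free}$ be obtained by replacing the $g_\alpha$ with free semicircular variables. Those theorems give two facts.

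- Overwhelmingly, the spectrum of $X$ lies within any fixed distance of that of $X_{\rm free}$.
- The matrix-valued expectations of $(i\tau-X)^{-1}$ and $(i\tau-X_{\rm free})^{-1}$ differ by $O(N^{-1}\tau^{-5})$ in norm.

We treat the free model by a factorisation of the kind used in Ref. [14]. Write $Z=\sum g_\alpha Z_\alpha$, and realise the semicircular variables as $l_\alpha+l_\alpha^*$ on Fock space, where $l_\alpha^*l_\beta=\delta_{\alpha\beta}$. Then $Z_{\rm free}=Z_c+Z_a$, with $Z_c=\sum Z_\alpha\otimes l_\alpha$ and $Z_a=\sum Z_\alpha\otimes l_\alpha^*$. Equation (2) gives

$$Z_afZ_c=\mathbb E ZfZ=\Gamma\sigma^2\operatorname{tr}f+O(1/N),\qquad
\|fZ_c\|^2,\ \|Z_af\|^2\le\sigma^2\operatorname{tr}|f|^2+O(1/N).$$

Up to an arbitrarily small error in norm, it follows that

$$I-FZ_{\rm free}=(I-wF)(I+wf-fZ_{\rm free})\approx(I-wF)(I-fZ_a)(I-fZ_c).$$

All three factors have bounded inverses. The first inverse is $I+wf$, and the second is $I+f(I-Z_af)^{-1}Z_a$. Hence

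$$R_{\rm free}\approx(I-fZ_c)^{-1}f(I-Z_af)^{-1}.$$

The vacuum $\Omega$ obeys $Z_a\Omega=0$ and $\Omega^*Z_c=0$. Therefore

$$(I-Z_af)^{-1}Z_{\rm free}\Omega\approx(Z_c+w)\Omega,\qquad
\Omega^*Z_{\rm free}(I-fZ_c)^{-1}\approx\Omega^*(Z_a+w).$$

Taking vacuum expectations gives the four right-hand sides of Eq. (S3).

Now let $X$ be the self-adjoint dilation of

$$\mathcal L=\begin{pmatrix}I&-F\\-Z&I\end{pmatrix},\qquad
\mathcal L^{-1}=\begin{pmatrix}I+RZ&R\\Z+ZRZ&I+ZR\end{pmatrix}.$$

The first fact bounds $\|\mathcal L^{-1}\|$. On that event, $X^{-1}=-(i\tau-X)^{-1}+O(\tau)$, and the same holds in the free model. Bilinear forms of this resolvent are $O(\tau^{-2}N^{-1/2})$-Lipschitz in the Gaussians, so they concentrate. The second fact identifies their means. Taking $\tau$ small, and noting that bilinear forms of $Z$ are overwhelmingly small, proves the lemma. ∎

## S3. Finding the outliers at a prescribed fixed point

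Here and in Sec. S4, we fix $h$ with no zero coordinate and condition on $h=k+Ah_+$. Let $M_h$, $Q_h$ and $\phi_h$ be the mean, root mean square and fraction of positive entries of $x=h_+$. The symbol $\approx$ denotes an error that is overwhelmingly below any given tolerance once $d(h)$ is small enough.

### A. The conditional law

Put $e=x/\|x\|$ and $\Pi=I-ee^T$. The condition is $Ze=b$, with $b=(h-k-\mu M_h\mathbf 1)/\|x\|$.

The law in Eq. (2) is orthogonally invariant. In a basis beginning with $e$, we have fixed the first column. The rest of the first row is then $\Gamma$ times that column, plus independent noise reduced by the factor $\kappa=\sqrt{1-\Gamma^2}$. With $\tilde Z$ an unconditioned copy, the conditional law is thus realised by

$$Z=\tilde Z+(b-\tilde Ze)e^T+e\big[\Gamma\Pi b+(\kappa-1)\Pi\tilde Z^Te\big]^T. \tag{S4}$$

Conditional laws of this kind appear in Refs. [5, 6, 8].

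Define vectors $y,z$ by $e=y/\sqrt N$ and $b=[\sigma z+(1-u)y]/\sqrt N$. In mean-field theory, $x-\eta_-=k+\mu M+\sigma Qz+(1-u)x$. Hence, as $d(h)\to0$, the empirical law of $(r_i,x_i,y_i,z_i)$ converges to that of $(r,x,y,z)$, together with second moments. Also $\phi_h\to\phi$, because $\eta$ has no atom at zero.

### B. Reduction to a $3\times3$ determinant

Equation (S4) gives $A=\tilde Z+UV^T$, where

$$U=\big(\mathbf 1/\sqrt N,\ e,\ b-\tilde Ze\big),\qquad
V=\big(\mu\mathbf 1/\sqrt N,\ \Gamma\Pi b+(\kappa-1)\Pi\tilde Z^Te,\ e\big).$$

Let $F,w,f$ satisfy Lemma 1, and form $R$ from $\tilde Z$. As usual for finite-rank perturbations [3],

$$\det(I-FA)=\det(I-F\tilde Z)\det(I_3-V^TRU).$$

By Eq. (S3), for any deterministic vector on the left we may replace $R$ by $f$ and $U_3$ by $b-we$. For the random vector on the left, the same equation gives

$$e^T\tilde ZRU_j\approx-w(\delta_{3j}-e^TRU_j),\qquad j=1,2,3.$$

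Also $e^T\tilde Ze\approx0$. The term in $\kappa-1$ therefore adds a multiple of the third row to the second, and drops out of the determinant. What remains is $\det(I-fB)$, with

$$B=\frac\mu N\mathbf 1\mathbf 1^T+\Gamma e(\Pi b)^T+(b-we)e^T
\approx\frac1N\big[\mu\mathbf 1\mathbf 1^T+\sigma zy^T+\Gamma\sigma yz^T-wyy^T\big].$$

The last step uses $\Gamma\sigma\langle yz\rangle=1-u$.

Write this as a $3\times3$ determinant in the vectors $(\mathbf 1,y,z)$, and add $w/\sigma$ times the third row to the second. Since $w\approx\Gamma\sigma^2\operatorname{tr}f$, this removes the term in $w$ and replaces $z^2$ by $z^2-1$. We obtain

$$\frac{\det(I-FA)}{\det(I-F\tilde Z)}\approx\mathcal D[f], \tag{S5}$$

with empirical averages in Eq. (4), and with a non-zero denominator.

### C. The reduced interaction matrix

Equation (7) maps $0<|g|<1/s$ conformally onto the exterior of the ellipse. For $\lambda$ at a fixed positive distance or more from the ellipse, take

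$$F=\Theta/(1+\lambda),\qquad w=\Gamma s^2g,\qquad f=g\Theta.$$

Lemma 1 applies because $s|g|$ is bounded below one. The numerator in Eq. (S5) is $(1+\lambda)^{-n}\det(\lambda-A')$, and the right-hand side approximates $P(g)$.

A finite net, together with the bound on the inverse, makes the estimate uniform in $\lambda$ up to infinity. Rouché's theorem then shows that the conclusion of Theorem 1(ii), at any fixed tolerance, is overwhelming under the conditional law.

### D. The Jacobian

For $\operatorname{Re}\lambda\ge0$, take $F_i=r_ix_i/(\lambda+r_ix_i)$ on $S$ and $F_i=0$ elsewhere, and let $w=1-u_\lambda$. Then $\|F\|\le1$, and $f$ is $f_\lambda$ evaluated at $(r_i,x_i)$. Moreover,

$$\det(\lambda-J)=\det(I-FA)\prod_{i\in S}(\lambda+r_ix_i).$$

On survivors, both $f_\lambda$ and its derivative $f_\lambda-u_\lambda f_\lambda^2$ with respect to $\log(rx)$ are bounded uniformly in $\lambda$. Since $\eta$ has no atom at zero, the empirical averages converge uniformly in $\lambda$ as $d(h)\to0$. Lemma 1 therefore applies, by Eq. (S2), and the right-hand side of Eq. (S5) approximates $\mathcal J(\lambda)$.

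Each $F_i$ is uniformly Lipschitz in $\log\lambda$. It is within $\epsilon$ of $0$ or $1$ unless $|\lambda|/(r_ix_i)\in[\epsilon,1/\epsilon]$. Thus $O_\epsilon(N)$ values of $\lambda$ suffice to approximate both $F$, in operator norm, and $\mathcal J$ on the whole closed half-plane. A union bound makes Eq. (S5) uniform there. Rouché's theorem gives Theorem 1(iii), overwhelmingly under the conditional law.

## S4. Bulk spectrum at a prescribed fixed point

A finite-rank change can move the bulk of a non-normal matrix, so an argument is needed. We adapt that of Tao and Vu [15], keeping exponential probability bounds.

Let $B=\omega-A_S$, with $\omega$ in a compact subset of $\mathbb C\setminus\mathbb R$. We claim that for small $\tau$, overwhelmingly,

$$\Lambda_\tau(B)-Kn\tau\log(1/\tau)\le\log|\det B|\le\Lambda_\tau(B). \tag{S6}$$

Only the lower bound needs proof. Use a real orthonormal basis beginning with $e$. The first column has norm at least $|\operatorname{Im}\omega|$. Every other column contains an independent Gaussian component with covariance $(1-|\Gamma|)\sigma^2I/N$.

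The real part of a complex orthogonal projection of rank $j$ has at least $j$ eigenvalues that are at least $1/2$. Consequently, the squared distance from such a column to a subspace of codimension $j$, determined by other columns, stochastically dominates $c\chi_j^2/N$.

Let $m=\lceil\tau n\rceil$. Let $Y$ consist of columns $2,\dots,n-m$, projected orthogonally to the first. The trace of $(Y^*Y)^{-1}$ is the sum of the inverse squared distances from each of its columns to the span of the others. It is therefore overwhelmingly at most $Kn/\tau$. With interlacing, this gives

$$\tfrac12\log\det Y^*Y\ge\Lambda_\tau(Y)-Kn\tau\ge\Lambda_\tau(B)-Kn\tau\log(1/\tau).$$

The remaining factors of $|\det B|$ are the norm of the first column and the distances $D_j$ from each of the last $m$ columns to the span of its predecessors. Successive conditioning gives

$$\mathbb E\prod_{j\le m}D_j^{-1/2}\le\prod_{j\le m}K(N/j)^{1/4}\le e^{Kn\tau\log(1/\tau)}.$$

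Markov's inequality proves Eq. (S6).

The same estimate holds for $\omega-\tilde Z_S$. The two values of $\Lambda_\tau$ differ by $O_\tau(1)$, and the unconditioned one concentrates. Both normalised log-determinants are thus overwhelmingly close to one deterministic function of $\omega$.

By Fubini's theorem and Markov's inequality, the exceptional values of $\omega$ in any disc overwhelmingly have small area. Logarithmic potentials of probability measures with a common bounded support are bounded in $L^2_{\rm loc}$, so the closeness also holds in $L^1_{\rm loc}$. The elliptic law for $\tilde Z_S$ [2] identifies the deterministic function. Taking Laplacians shows that the eigenvalue distribution of $A'$ is overwhelmingly close to the uniform law on the ellipse (6).

## S5. From prescribed to actual fixed points

We now bound a Kac–Rice integral, in the spirit of Refs. [8, 16], along a path that joins the model to a decoupled one.

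### A. An interpolating system

Let $\xi$ be an independent standard Gaussian vector, and put $t=\sin\vartheta$ with $0\le\vartheta\le\pi/2$. For $d(h)\le\delta$, define

$$H_t(h)=h-k-\mu M_h\mathbf 1-(1-\omega)x-Y,\qquad
Y=tZx+\sqrt{1-t^2}\,\sigma Q_h\xi.$$

Here $\omega=\hat u+t^2(1-\hat u)$ and $\hat u=\hat u(M_h,Q_h)$. The zeros of $H_1$ are the fixed points.

Let $p_t(h)$ be the density of $H_t(h)$ at zero. Let $\mathcal V=\det(DH\,DH^T)^{1/2}$, where the derivative is taken in $(h,\vartheta)$. Note that $\mathcal V\ge|\det\partial_hH_t|$. Set

$$I_t(W)=\int_Wp_t(h)\,\mathbb E[\mathcal V^2\mid H_t(h)=0]^{1/2}\,dh.$$

**Lemma 2.** *For $\delta$ small enough and each $0<\epsilon<\delta$, uniformly in $t$,*

$$I_t(d\le\delta)\le e^{o(N)},\qquad I_t(\epsilon\le d\le\delta)\le e^{-cN}.$$

*Proof.* Put $\Gamma_t=t^2\Gamma$. Let $\tilde u$ be the root near $u$ of

$$\tilde u+\Gamma_t\sigma^2\phi_h/\tilde u=\omega,$$

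and let $a_0=\sigma\phi_h/\tilde u$. If $\phi_h=\hat\phi(M_h,Q_h)$, then $\tilde u=\hat u$.

*The determinant.* Conditioning on $Y$ changes an unconditioned copy $\tilde Z$ by a matrix of rank at most two. So, apart from one extra column and a change of bounded rank, $DH$ equals

$$B=I-(1-\omega)\Theta-t\tilde Z\Theta.$$

The moments of all the norms involved are polynomially bounded in $N$. By interlacing and concentration, the conditional root mean square of $\mathcal V$ is at most $K_\tau N^Ke^{\operatorname{median}\Lambda_\tau(B)}$.

The matrix $B$ is block triangular, with diagonal blocks $\omega-t\tilde Z_S$ and $I$. For small $\delta$, Lemma 1 with $F=t\Theta/\omega$ and $f=t\Theta/\tilde u$ bounds its inverse. Hence $\Lambda_\tau(B)\le\log|\det B|+KN\tau^2$, overwhelmingly.

By this bound on the inverse and the elliptic law, $n^{-1}\log|\det B|$ approaches the exterior potential

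$$\log\tilde u+\Gamma_t\sigma^2\phi_h/(2\tilde u^2).$$

This expression follows by integrating the Stieltjes transform $1/\tilde u$ with respect to $\omega$. The convergence is uniform, by compactness of the parameters. Letting $\tau\to0$ after $N\to\infty$ gives

$$\mathbb E[\mathcal V^2\mid H_t(h)=0]^{1/2}\le\tilde u^{\,n}\exp\big[N\Gamma_ta_0^2/2+o(N)\big]. \tag{S7}$$

*The density.* Put $y=x/Q_h$, and for this proof define $z$ by

$$\tilde uh_+-h_-=k+\mu M_h\mathbf 1+\sigma Q_hz. \tag{S8}$$

Then $H_t=0$ means $Y=\sigma Q_h(z+\Gamma_ta_0y)$. The covariance of $Y$ is $\sigma^2Q_h^2(I+\Gamma_tee^T)$. With $a=z\cdot y/N$, we use the identity

$$2\Gamma_taa_0+\Gamma_t^2a_0^2-\frac{\Gamma_t(a+\Gamma_ta_0)^2}{1+\Gamma_t}-\Gamma_ta_0^2=-\frac{\Gamma_t(a-a_0)^2}{1+\Gamma_t}.$$

Since $\Gamma_t/(1+\Gamma_t)\le1/2$, the integrand of $I_t$ is at most

$$\frac{\tilde u^{\,n}e^{-\|z\|^2/2}}{(2\pi\sigma^2Q_h^2)^{N/2}}\,e^{NX^2/4+o(N)},\qquad X=a-a_0. \tag{S9}$$

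*The integral.* Split the domain according to $n$ and to squares of side $1/N$ for $(M_h,Q_h)$. There are $O(N^3)$ pieces. On each, freeze $M_h$, $Q_h$ and $\tilde u$. This changes the exponent by $O(1)$.

Equation (S8) is now a coordinatewise change of variables, under which the fraction in Eq. (S9) becomes the standard Gaussian density of $z$. The piece therefore contributes at most

$$e^{o(N)}\,\mathbb E_z\big[e^{NX^2/4}\mathbf 1_{\rm piece}\big].$$

On the piece, $X=N^{-1}\sum_i(z_iy_i-y_i')$, where $y_i'=dy_i/dz_i$. Under $\mathbb E_z$, the summands are independent and uniformly sub-exponential. Integration by parts shows that they have mean zero and variance $\mathbb E_z(y_i^2+y_i'^2)$. For small $\delta$, their average variance is close to $1+\rho^2<2$.

Fix $\Sigma\in(1+\rho^2,2)$. Bernstein's inequality gives $\mathbb P(|X|>\tau)\le2e^{-N\tau^2/(2\Sigma)}$ for all $\tau$ below a constant $\tau_0$. By Eq. (S1), $|X|\le\tau_0$ on every piece when $\delta$ is small. Hölder's inequality with exponent $1<\gamma<2/\Sigma$ thus gives

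$$\mathbb E_z\big[e^{NX^2/4}\mathbf 1_{\rm piece}\big]\le K\,\mathbb P_z(\text{piece})^{1-1/\gamma}.$$

This proves the first bound.

For the second, note that the empirical law of $(k_i,r_i,z_i)$ is overwhelmingly within any fixed Wasserstein distance of its limit. On this event, membership of a piece forces $\phi_h\approx\hat\phi(M_h,Q_h)$, then $\tilde u\approx\hat u$, and then $T(M_h,Q_h)\approx(M_h,Q_h)$. The errors are arbitrarily small.

For small $\delta$, the solution is the only fixed point of $T$ in a compact neighbourhood containing these values (Sec. S1 B). It follows that $d(h)<\epsilon$. Each piece of $\{\epsilon\le d\le\delta\}$ therefore has exponentially small probability. ∎

### B. Existence of a fixed point

Let $\Psi(h)=(M_h,Q_h)$. Let $\Xi(M,Q)=\eta_+/\hat u-\eta_-$, where now $\eta=k+\mu M\mathbf 1+\sigma Q\xi$. Each coordinate of $H_0(h)$ has the same sign as that of $h-\Xi(\Psi(h))$. The two maps therefore have the same zeros and the same degree.

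By the law of large numbers, $\Psi\circ\Xi\to T$ uniformly near the solution. With probability tending to one, all zeros of $H_0$ in $\{d\le\delta\}$ then have $d<\delta/2$. The fixed-point indices of $\Xi\circ\Psi$ and $\Psi\circ\Xi$ agree [17], so $H_0$ has degree $\pm1$ on $\{d<\delta\}$.

The Leray–Schauder continuation theorem [17] now provides a compact connected set of zeros that starts at $t=0$ and reaches either $t=1$ or $d=\delta$. The function $d$ is $N^{-1/2}$-Lipschitz. If the set reaches $d=\delta$, its part in the shell $\delta/2\le d\le\delta$ has length, meaning one-dimensional Hausdorff measure, at least $\delta\sqrt N/2$.

For $t<1$, the equation $H_t=0$ expresses $\xi$ as a locally Lipschitz function of $(h,\vartheta)$, given $Z$. By the coarea formula, the expected length of the zero set in the shell is

$$\int d\vartheta\int_{\rm shell}p_t(h)\,\mathbb E[\mathcal V\mid H_t(h)=0]\,dh.$$

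This is exponentially small by Lemma 2. At $t=1$ there is almost surely at most one zero per closed orthant, which adds no length. So, with probability tending to one, the connected set reaches $t=1$ with $d<\delta$.

### C. Removing the conditioning

Almost surely, no non-zero fixed point has a coordinate $h_i=0$. Indeed, for each support $S$ and each $i\notin S$, the variable $k_i+A_{iS}x_S$ has a density given $A_S$.

On each open orthant, $H_1$ is an affine Gaussian field with non-degenerate values. For any event $\mathcal B(h)$, the Kac–Rice formula [18] gives

$$\mathbb E\,\#\{h\in W:H_1(h)=0,\ \mathcal B(h)\}
=\int_Wp_1(h)\,\mathbb E\big[|\det\partial_hH_1|\,\mathbf 1_{\mathcal B(h)}\mid H_1(h)=0\big]\,dh.$$

By the Cauchy–Schwarz inequality, this is at most

$$I_1(W)\,\sup_{h\in W}\mathbb P\big(\mathcal B(h)\mid H_1(h)=0\big)^{1/2}.$$

Lemma 2 first excludes fixed points with $\epsilon\le d\le\delta$. Now let $\mathcal B(h)$ be the failure of a spectral conclusion at a given tolerance, and take $W=\{d<\epsilon\}$ with $\epsilon$ small. By Secs. S3 and S4, the bound is $e^{o(N)-cN}$. This proves Theorem 1. ∎

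## S6. Equal carrying capacities

For $k=1$, put $\Delta=(1+\mu M)/(\sigma Q)$. Equations (3) become

$$\rho^2=w_0/w_2,\qquad u=(1+\Gamma\rho^2)^{-1}=\sigma\sqrt{w_2},\qquad (\sigma Q)^{-1}=\Delta-\mu w_1/u.$$

Conditionally on survival, $z$ has mean $\psi$, second moment $1-\Delta\psi$ and variance $v\in(0,1)$. Thus $\rho^{-2}=1+\Delta(\Delta+\psi)>1$. It follows that

$$1-\rho^2=\rho^2\Delta(\Delta+\psi),\qquad 1-v\rho^2=\rho^2(\Delta+\psi)^2,\qquad 1-\rho^2-\Delta\psi=v\rho^2\Delta^2. \tag{S10}$$

Set $\zeta=sg$, $m=\mu\sqrt\phi/\sigma$ and $\bar y=\rho(\Delta+\psi)$. A diagonal conjugation in Eq. (4) gives

$$P=\det\begin{pmatrix}1-m\zeta&-m\bar y\zeta&-m\psi\zeta\\-\Gamma\psi\zeta&1-\Gamma\rho\zeta&\Gamma\Delta\psi\zeta\\-\bar y\zeta&-\zeta&1-\rho\zeta\end{pmatrix}.$$

Expanding along the first row and using Eq. (S10), we find

$$P=D_0-m\zeta D_1,\qquad D_0=q(\zeta)+\Gamma\Delta\psi\zeta^2,\qquad D_1=1-v+v\,q(\zeta).$$

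We must count the roots in $|\zeta|<1$.

*Neither $D_0$ nor $D_1$ vanishes in the closed disc.* A real polynomial $1+a_1\zeta+a_2\zeta^2$ has this property if $|a_2|<1$ and it is positive at $\pm1$. For $D_1$, both conditions are immediate. For $D_0$, Eq. (S10) gives $0<\rho^2+\Delta\psi<1$. Moreover, $D_0(\pm1)$ is affine in $\Gamma$. It takes the positive values $(1\mp\rho)^2+\Delta\psi$ at $\Gamma=1$ and $v\rho^2\Delta^2$ at $\Gamma=-1$.

*Roots cross the unit circle only at $\pm1$.* A root with $|\zeta|=1$ makes $\zeta D_1\overline{D_0}$ real. For non-real $\zeta$ on the circle, however,

$$\begin{aligned}
\frac{\operatorname{Im}(\zeta D_1\overline{D_0})}{\operatorname{Im}\zeta}
&=v|q|^2+(1-v)(1-\Gamma\rho^2)-\Gamma\Delta\psi(1-\Gamma v\rho^2)\\
&=v|q|^2+(1-\Gamma)(1-v-\Gamma v\rho^2\Delta\psi)>0.
\end{aligned}$$

The second line uses $(1-v)(1-\rho^2)=\Delta\psi(1-v\rho^2)$, which follows from Eq. (S10). Positivity holds because $1-v=\psi(\Delta+\psi)>\Delta\psi$.

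The number of roots in the disc can therefore change only at $m_\pm=\pm D_0(\pm1)/D_1(\pm1)$. These values correspond to Eq. (8). The number is zero at $m=0$, and hence on $[m_-,m_+]$. For large $|m|$ it is one, by Rouché's theorem, and hence it is one everywhere outside that interval. The signs of $P$ at $0$ and $\pm1$ place this root in $(0,1)$ for $m>m_+$, and in $(-1,0)$ for $m<m_-$.

Finally, Eq. (S10) gives $D_0(\rho)/D_1(\rho)=\Delta/(\Delta+\psi)$. Therefore

$$P\big|_{\zeta=\rho}=\rho D_1(\rho)(m_c-m),\qquad m_c=\frac{\Delta}{\rho(\Delta+\psi)}=\frac{\mu_c\sqrt\phi}{\sigma}.$$

Since $\zeta=\rho$ means $g=1/u$, the solution is regular for $\mu<\mu_c$. At $m=m_c$ there is a root inside the disc, so $m_+<m_c$.

For $m_+<m<m_c$, the root lies in $(\rho,1)$. On that interval, $-1+s(1/\zeta+\Gamma\zeta)$ decreases from zero to the right edge of the ellipse. A root in $(-1,0)$ gives a point to the left of the ellipse. This proves Theorem 2. ∎

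## S7. The effect of unequal carrying capacities

### A. A family of exact mean-field solutions

Choose finitely many groups, with weights $a_j>0$ and offsets $\ell_j\ne0$ such that $\sum_ja_j(\ell_j^+)^2=1$. Here $\ell^\pm=\max(\pm\ell,0)$. Choose also $\nu\in\mathbb R$.

For $L>0$, let $\Delta_j=L\ell_j$. Give group $j$ the fraction $\varepsilon a_j/\Phi(\Delta_j)$ of the pool, with $\varepsilon$ fixed by normalisation. Writing $W_i=\langle(\Delta+z)_+^i\rangle$ for the pool averages, set

$$\rho^2=\frac{W_0}{W_2},\qquad u=\frac1{1+\Gamma\rho^2},\qquad \sigma=\frac u{\sqrt{W_2}},\qquad \mu=\frac\nu\varepsilon,$$

$$Q=1,\qquad M=\frac{\sigma W_1}u,\qquad k_j=\sigma\Delta_j-\mu M.$$

Then $\eta=\sigma(\Delta+z)$, and Eqs. (3) hold exactly. The survivors of group $j$ form a fraction $\varepsilon a_j$ of the pool. We fix a large $L$ first, and then apply Theorem 1 as $N\to\infty$.

Write

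$$a_*=\sum a_j,\qquad c_\pm=\sum a_j\ell_j^\pm,\qquad \beta=\sum a_j(\ell_j^-)^2,\qquad G=a_*\beta-c_+^2\beta-c_-^2.$$

As $L\to\infty$, conditionally on survival in group $j$, we have $(\Delta_j+z)/L\to\ell_j^+$ and $z/L\to\ell_j^-$ in mean square. It follows that

$$\rho,s\to0,\qquad u\to1,\qquad \sigma L\sqrt\varepsilon\to1,\qquad \frac{k_j}{\sigma L}\to\ell_j-\nu c_+. \tag{S11}$$

Rescale $(1,y,z)$ to $(1,\sqrt\varepsilon\,y,\sigma\sqrt\varepsilon\,z)$ in Eq. (4). For $f$ bounded by a fixed constant and supported on survivors, we obtain, uniformly,

$$\mathcal D[f]=\det(\delta_{jl}-\bar f_jB_{jl})+o(1),\qquad
B_{jl}=a_l\big(\nu+\ell_j^-\ell_l^++\Gamma\ell_j^+\ell_l^-\big). \tag{S12}$$

Here $\bar f_j$ is the mean of $f$ over the survivors of group $j$. In particular, the coefficients of $t^3P(1/t)$ converge to those of

$$p(t)=t^3-\nu a_*t^2-\big[\Gamma\beta+(1+\Gamma)\nu c_+c_-\big]t+\nu\Gamma G. \tag{S13}$$

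Suppose that $p(0)p(1)\ne0$. For large $L$, the solution is then regular. Since $s\to0$, all three roots of $P$ are admissible, so there are three outliers. They approach the points $t-1$ with $p(t)=0$.

We record one property of $p$. If $\Gamma>0$, $\nu<0$ and $G>0$, Descartes' rule gives exactly one positive root $t_*$. The other two roots have negative sum and positive product, and hence negative real parts. In this case all roots have real part below one if and only if $p(1)>0$.

For the Jacobian, $u_\lambda\to1$ uniformly because $s\to0$. Among survivors, $x/\sigma$ tends in probability to infinity if $\ell_j>0$, and to zero if $\ell_j<0$. With $r=1$ and $f=f_\lambda$, we therefore have, uniformly,

$$\bar f_j\to1\quad(\ell_j>0,\ |\lambda|\le\sigma),\qquad
\bar f_j\to0\quad(\ell_j<0,\ |\lambda|\ge\sigma). \tag{S14}$$

### B. Three outliers

Take $a=(\tfrac12,\tfrac12,\alpha)$ and $\ell=(\tfrac75,\tfrac15,-b)$, with $\alpha,b>0$. Then

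$$a_*=1+\alpha,\qquad c_+=\tfrac45,\qquad c_-=\alpha b,\qquad \beta=\alpha b^2,\qquad G=\tfrac9{25}\beta.$$

For $\nu<-5b/4$, all three carrying capacities are positive, by Eq. (S11). Also $p(0)\ne0$ whenever $\Gamma\ne0$.

For $\Gamma>0$, take $\nu=-2b$. The roots of $p$ are then proportional to $b$, so $p(1)=0$ at a single value $b_*$. Any other $b$ gives three outliers.

For $\Gamma<0$, all coefficients of $p$ are positive, so $p(1)>0$. As $\nu\to-\infty$, two roots approach those of $a_*t^2+(1+\Gamma)c_+c_-t-\Gamma G$. Its discriminant is

$$\frac{\beta}{25}\big[16(1+\Gamma)^2\alpha+36\Gamma(1+\alpha)\big],$$

which is negative for $\alpha=|\Gamma|$. This proves Theorem 3(a).

### C. An outlier crosses zero at finite abundance

Keep $\Gamma>0$ and $\nu=-2b$, and let $b$ run over $[b_*/2,2b_*]$. The limits above are uniform on this interval. For a fixed large $L$, a real outlier moves continuously from near $-1/2$ to near $1$, while $M\le Q=1$.

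At $b=2b_*$, we have $\mathcal J(0)<0$ and $\mathcal J(\infty)=1$. So $\mathcal J$ has a positive zero, and the fixed point is unstable.

At $b=b_*/2$, we have $p(1)>0$. Equation (5) gives $0\le\operatorname{Re}\bar f_j\le1+o(1)$. By Eqs. (S12) and (S14),

$$\mathcal J(\lambda)=o(1)+\begin{cases}
1+|\nu|(\bar f_1+\bar f_2)/2,&|\lambda|\ge\sigma,\\
(1-\bar f_3)(1+|\nu|)+\bar f_3\,p(1),&|\lambda|\le\sigma.
\end{cases}$$

The second line holds because the determinant is affine in $\bar f_3$. Both expressions have real part bounded below by a positive constant. Thus $\mathcal J$ has no zero in the closed half-plane, and the fixed point is linearly stable. This proves Theorem 3(b).

### D. A stable reduced matrix with an unstable Jacobian

*The case $\Gamma<0$.* Use the three groups of Sec. S7 B, with $\alpha=9/25$, $\nu=3/2$ and $r=1$. As $b\to\infty$,

$$p(t)/\beta\to-\Gamma(t-27/50).$$

One root tends to $27/50$. The other two have sum tending to $3/2$ and product tending to $+\infty$. They are therefore complex conjugates with real part tending to $3/4$.

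For large $b$, and then large $L$, the matrix $A'$ is stable. However, Eqs. (S12) and (S14) give $\mathcal J(\sigma)\to1-\nu=-1/2$. Hence $\mathcal J$ has a positive zero, and the fixed point is unstable. By Eq. (S11), $k_1>0>k_2,k_3$.

*The case $\Gamma>0$.* Choose $b>0$ with

$$4<\Gamma b^2<2+(1+\Gamma)b/2. \tag{S15}$$

This is possible because, at $b=2/\sqrt\Gamma$, the right-hand side exceeds $4$ by $(1-\sqrt\Gamma)^2/\sqrt\Gamma$. Take four groups with

$$a=(\alpha,1,\alpha,1),\qquad \ell=\tfrac1{\sqrt2}\big(\alpha^{-1/2},\,1,\,-b\alpha^{-1/2},\,-b\big),\qquad \nu=-\alpha^{-3/4}.$$

Then $c_+=(1+\sqrt\alpha)/\sqrt2$, $c_-=bc_+$, $\beta=b^2$ and $G=b^2(1-\sqrt\alpha)^2$. For small $\alpha$, all carrying capacities are positive, by Eq. (S11). As $\alpha\to0$,

$$p(1)/|\nu|\to2+(1+\Gamma)b/2-\Gamma b^2>0.$$

By the property recorded after Eq. (S13), $A'$ is stable. On the other hand, the principal minor of $I-B$ on groups 1 and 3 tends to $1-\Gamma b^2/4<0$.

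Fix $\alpha$ small and then $L$ large. Give groups 1 and 3 a sufficiently large rate $r$, and groups 2 and 4 a sufficiently small one. This leaves the fixed points and $A'$ unchanged. At $\lambda=1$, the vector $(\bar f_j)$ is now close to $(1,0,1,0)$. Equation (S12) gives $\mathcal J(1)<0$, so $\mathcal J$ has a positive zero and the fixed point is unstable. This completes the proof of Theorem 3. ∎
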